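\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dist{{\rm dist}}
\def\dd{{\rm d}}
\def\ddt{\frac{\dd}{\dd t}}
\def\R{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{{\mathbb T}^2}
\def\uu{\boldsymbol{u}}
\def\vv{\boldsymbol{v}}
\def\bb{\boldsymbol{b}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\RR{{\mathcal R}}
\def\la{\langle}
\def\ra{\rangle}
\def\de{\partial}
\DeclareMathOperator{\re}{Re}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
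\numberwithin{equation}{section}

\title[The forcing threshold for critical SQG attractors]{The sharp forcing threshold for smooth attractors of the SQG equation with critical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study all finite energy weak solutions of the critically dissipative surface quasi-geostrophic
equation, driven by a time-independent force $f\in H^s(\TT)$. A global attractor exists for every
$s\geq-1/2$. If $s\geq0$, and in particular if $f$ is merely square integrable, it is compact in
$H^{1+s}$ and has finite fractal dimension. The threshold $s=0$ is sharp: below it, the attractor of a
generic force is infinite dimensional, and for $-1/2<s<0$ the gain of one derivative fails even for
steady states. The main tool is an energy estimate for an exponential function of the finite
differences, which requires no $L^\infty$ bound on the solution.
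\end{abstract}

\maketitle

\section{Introduction}
The surface quasi-geostrophic (SQG) equation \cite{CMT94} describes the boundary temperature $\theta$
of a stratified fluid in fast rotation. With critical dissipation and a time-independent, mean free
force $f$, the problem on the torus $\TT$ is
\begin{equation}\label{eq:sqg}
\begin{cases}
\de_t\theta+\uu\cdot\nabla\theta+\Lambda\theta=f,\\
\uu=\RR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,\\
\theta(0)=\theta_0,\quad \int_{\TT}\theta_0\,\dd x=0,
\end{cases}
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$. Global regularity for $f=0$ was proved in \cite{KNV07,CV10}, and again
in \cite{CV12}. This paper determines how much Sobolev regularity of $f$ is needed for the long-time
dynamics to be regular and finite dimensional. Let $S(t)$ be the multivalued semiflow formed by
\emph{all} weak solutions in the energy class (Definition \ref{def:weak}). Neither an energy inequality
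nor an approximation procedure is imposed.

\begin{theorem}\label{thm:main}
Let $f\in H^{-1/2}(\TT)$. Then $S(t)$ has a global attractor $\cA=\cA_f$, in the following sense.
\begin{enumerate}
\item $\cA$ is compact in $L^2$, satisfies $S(t)\cA=\cA$ for $t\geq0$, and attracts the bounded sets of
$L^2$. It is the smallest closed attracting set and the largest bounded invariant set.
\end{enumerate}
If $f\in H^s(\TT)$ for some $s\geq0$, the case $f\in L^2(\TT)$ included, then in addition:
\begin{enumerate}\setcounter{enumi}{1}
\item $\cA$ is compact in $H^{1+s}$.
\item For every bounded $B\subset L^2$, the Hausdorff semidistance in $H^{1+s}$ satisfies
$$
\lim_{t\to\infty}\dist_{H^{1+s}}(S(t)B,\cA)=0.
$$
\item $S(t)$ is single-valued on $\cA$, and $\cA$ has finite fractal dimension in $H^\sigma$ for all
$\sigma<1+s$.
\end{enumerate}
\end{theorem}

The closest earlier result is that of Coti Zelati and Kalita \cite{CZK}. They showed that the attractor
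of vanishing viscosity solutions is bounded in $H^1$ if $f\in L^\infty\cap H^{1/2}$, and in $H^{3/2}$ if
$f\in L^\infty\cap H^1$. They singled out $f\in L^2$ as the minimal hypothesis, and doubted that it would
suffice. Theorem \ref{thm:main} shows that it does, and it gains half a derivative under each of their
hypotheses. Existence of the attractor of viscosity solutions had been proved by Cheskidov and Dai
\cite{CD18} for $f\in L^p$, $p>2$. For strong solutions, a finite dimensional attractor was obtained in
\cite{CTV15,CCZV16} for $f\in L^\infty\cap H^1$. Since weak solutions starting on $\cA$ are unique, each
of these attractors equals $\cA$. Our proof also gives global well-posedness when the datum and the
force both lie in their scale-invariant Sobolev spaces.

\begin{corollary}\label{cor:wp}
If $f\in L^2$ and $\theta_0\in H^1$, then \eqref{eq:sqg} has exactly one weak solution. It belongs to
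$C([0,\infty);H^1)$, and its orbit is precompact in $H^1$.
\end{corollary}

The second theorem shows that the restriction $s\geq0$ is necessary.

\begin{theorem}\label{thm:sharp}
Let $-1/2\leq s<0$.
\begin{enumerate}
\item For a residual set of $f\in H^s$, the attractor $\cA_f$ has infinite Hausdorff dimension in $L^2$.
\item If $s>-1/2$, then for a dense set of $f\in H^s$ the attractor $\cA_f$ contains a steady state that
does not belong to $H^{1+s}$.
\end{enumerate}
\end{theorem}

The arguments of \cite{CTV15,CCZV16,CD18,CZK} all rest on an $L^\infty$ bound for $\theta$. No such bound
holds for $f\in L^2$: if $f$ is a general function in $L^2$, even the solution of $\Lambda\theta=f$ is
unbounded. We work instead with the functionals
\begin{equation}\label{eq:E}
E_\ell(\theta)=\int_{\R^2}\int_{\TT}
\frac{|\theta(x+h)-\theta(x)|^6\,\e^{\lambda|\theta(x+h)-\theta(x)|}}{(\ell+|h|)^5}\,\dd x\,\dd h,
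\qquad \ell>0.
\end{equation}
If $\lambda$ is a large \emph{absolute} constant, dissipation dominates transport in the evolution of
$E_\ell$, whatever the size of $\theta$. As $E_\ell$ is an integral and not a supremum, it tolerates a
square integrable force. The finite difference equation and the splitting of the Riesz kernel come from
\cite{CV12,CTV15}, and were used in integrated form in \cite{CZK}. Letting the length $\ell$ shrink in
time is a device from \cite{CZV16,CCZV16}. The exponential can be viewed as an integral counterpart of
the slowly growing moduli of continuity of \cite{KNV07,DKSV14}.

\begin{remark}[On optimality]
If $f$ depends only on $x_1$, then $\Lambda^{-1}f$ is a steady state. Hence the exponent $1+s$ in Theorem
\ref{thm:main} cannot be raised, and the hypothesis $f\in L^2$ cannot be weakened if $\cA$ is to lie in
$H^1$. The space $H^{-1/2}$ is the dual of the energy space. One question is left open: for
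$f\in H^{-1/2}\setminus L^2$, we do not know whether $\cA$ is always bounded in $H^{1/2}$. Steady states
cannot give a counterexample, since they obey $\|\theta\|_{H^{1/2}}\leq\|f\|_{H^{-1/2}}$.
\end{remark}

Section \ref{sec:weak} sets up the semiflow. Theorem \ref{thm:main} and Corollary \ref{cor:wp} are proved
in Section \ref{sec:attr}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. The estimate for
\eqref{eq:E}, which relies only on Section \ref{sec:weak}, is in Appendix \ref{app:exp}.

\section{Weak solutions as a set-valued dynamical system}\label{sec:weak}
We first show that every weak solution satisfies the energy equation. From this we derive compactness,
stability and exponential integrability.

\subsection{Preliminaries}
The torus $\TT=\R^2/(2\pi\ZZ)^2$ carries the normalized Lebesgue measure, and functions on it are
extended periodically. The space $H^\sigma$ consists of mean free distributions, with norm
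$\|\phi\|_{H^\sigma}=\|\Lambda^\sigma\phi\|_{L^2}$, and the phase space $L^2$ is $H^0$. Homogeneous Fourier
multipliers vanish on constants. We write $\delta_h\phi(x)=\phi(x+h)-\phi(x)$. The letter $c$ denotes
absolute constants, while $C$ may depend on the data. Recall that
$$
\Lambda\phi(x)=-\frac1{2\pi}\,\mathrm{P.V.}\int_{\R^2}\frac{\delta_y\phi(x)}{|y|^3}\,\dd y,\qquad
\RR^\perp\phi(x)=\frac1{2\pi}\,\mathrm{P.V.}\int_{\R^2}\frac{y^\perp}{|y|^3}\,\delta_y\phi(x)\,\dd y,
$$
and that $H^{1/2}\subset L^4$. We also need the classical inequality
\begin{equation}\label{eq:trud}
\|\phi\|_{L^q}\leq c\sqrt q\,\|\phi\|_{L^2}^{2/q}\|\phi\|_{H^1}^{1-2/q},\qquad q\geq4.
\end{equation}
Indeed, the Hausdorff--Young and H\"older inequalities bound the left-hand side by
$c\sqrt q\,N^{-2/q}\|(N+|k|)\widehat\phi_k\|_{\ell^2}$ for any $N\geq1$, and we take
$N=\|\phi\|_{H^1}/\|\phi\|_{L^2}$.

\subsection{The energy equation}
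\begin{definition}\label{def:weak}
Let $f\in H^{-1/2}$, and let $I=[0,\infty)$ or $I=\R$. A weak solution on $I$ is a function
$\theta\in C_w(I;L^2)\cap L^2_{loc}(I;H^{1/2})$ that satisfies
$\de_t\theta+\nabla\cdot(\theta\RR^\perp\theta)+\Lambda\theta=f$ in the sense of distributions. Unless
otherwise stated, $I=[0,\infty)$.
\end{definition}

The Galerkin method gives a weak solution for each $\theta_0\in L^2$, as in \cite{Resnick95}. The next
lemma is a commutator argument in the manner of DiPerna and Lions \cite{DL89}. For square integrable
forces, this argument appears in \cite[Remark 2.2 and Proposition 2.6]{Y26}.

\begin{lemma}\label{lem:energy}
Let $\bb\in L^2(0,T;H^{1/2})$ be divergence free and let $g\in L^2(0,T;H^{-1/2})$. If
$w\in C_w([0,T];L^2)\cap L^2(0,T;H^{1/2})$ solves $\de_tw+\nabla\cdot(\bb w)+\Lambda w=g$, then
$w\in C([0,T];L^2)$ and
\begin{equation}\label{eq:energy}
\frac12\|w(t_1)\|_{L^2}^2+\int_{t_0}^{t_1}\|w\|_{H^{1/2}}^2\,\dd t
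=\frac12\|w(t_0)\|_{L^2}^2+\int_{t_0}^{t_1}\la g,w\ra\,\dd t,\qquad 0\leq t_0\leq t_1\leq T.
\end{equation}
\end{lemma}

\begin{proof}
Convolve in space with a standard mollifier $\varphi_\eps$. Since $\nabla\cdot\bb=0$,
$$
\de_tw_\eps+\bb\cdot\nabla w_\eps+\Lambda w_\eps=g_\eps+r_\eps,\qquad
r_\eps=-\int\nabla\varphi_\eps(y)\cdot\delta_{-y}\bb\;\delta_{-y}w\,\dd y.
$$
By dominated convergence,
$$
\int_0^T\|r_\eps\|_{L^1}\dd t\leq c\int_0^T\int_{|y|\leq\eps}
\frac{\|\delta_y\bb\|_{L^2}^2+\|\delta_yw\|_{L^2}^2}{|y|^3}\,\dd y\,\dd t\to0.
$$
Let $T_M$ be the truncation at the levels $\pm M$, and let $\beta_M$ be its primitive vanishing at $0$.
Test the equation with $T_M(w_\eps)$, so that the transport term drops out. Now $T_M(w_\eps)\to T_M(w)$
weakly in $L^2(0,T;H^{1/2})$, modulo spatial means, while $g_\eps-\Lambda w_\eps$ converges strongly in the
dual space. Hence
$$
\int_{\TT}\beta_M(w(t_1))\,\dd x-\int_{\TT}\beta_M(w(t_0))\,\dd x=\int_{t_0}^{t_1}\la g-\Lambda w,T_M(w)\ra\,\dd t.
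$$
As $M\to\infty$, $T_M(w)\to w$ in the same weak sense, and \eqref{eq:energy} follows. Thus
$\|w(t)\|_{L^2}$ is continuous, which together with weak continuity gives strong continuity.
\end{proof}

In particular, every weak solution of \eqref{eq:sqg} satisfies \eqref{eq:energy} with $g=f$, and so
\begin{equation}\label{eq:diss}
\|\theta(t)\|_{L^2}^2\leq\e^{-t}\|\theta(0)\|_{L^2}^2+\|f\|_{H^{-1/2}}^2.
\end{equation}

\subsection{The m-semiflow}
Define
$$
S(t)\theta_0=\{\theta(t):\theta\text{ is a weak solution with }\theta(0)=\theta_0\}.
$$
Translates and concatenations of weak solutions are weak solutions. Therefore $S(t+\tau)=S(t)S(\tau)$,
that is, $S(t)$ is a strict multivalued semiflow. Set
\begin{equation}\label{eq:A}
\cA_f=\{\theta(0):\theta\text{ is a weak solution on $\R$, bounded in }L^2\}.
\end{equation}
The following compactness property is proved by the energy method of Ball \cite{Ball97}.

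\begin{lemma}\label{lem:compact}
Let $f_n\to f$ in $H^{-1/2}$ and $t_n\to\infty$. Let $\theta_n$ be weak solutions with forces $f_n$, such
that $\theta_n(0)$ is bounded in $L^2$. Then a subsequence of $\theta_n(t_n)$ converges in $L^2$ to a point
of $\cA_f$.
\end{lemma}

\begin{proof}
The functions $\tilde\theta_n=\theta_n(t_n+\cdot)$ are uniformly bounded in $L^2$. On each compact
interval, they are bounded in $L^2_tH^{1/2}$ and their time derivatives are bounded in $L^\infty_tH^{-3}$.
A subsequence thus converges on compact intervals in $C_wL^2$, weakly in $L^2_tH^{1/2}$ and strongly in
$L^2_tL^2$, and also strongly in $L^2$ at almost every time. Its limit $\theta$ is a bounded weak solution
on $\R$. Pick a time $t_0<0$ of strong convergence, and compare \eqref{eq:energy} on $[t_0,0]$ for
$\tilde\theta_n$ and for $\theta$. Weak lower semicontinuity of the dissipation gives
$\limsup\|\tilde\theta_n(0)\|_{L^2}\leq\|\theta(0)\|_{L^2}$, so $\tilde\theta_n(0)\to\theta(0)$ strongly.
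\end{proof}

\begin{lemma}\label{lem:stab}
Let $\theta,\tilde\theta$ be weak solutions with the same force, and suppose that $\theta$ takes values in
a compact set $\cK\subset H^1$. Then $w=\tilde\theta-\theta$ satisfies
$$
\ddt\|w\|_{L^2}^2+\|w\|_{H^{1/2}}^2\leq C_{\cK}\|w\|_{L^2}^2.
$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:energy} applies with $\bb=\RR^\perp\tilde\theta$ and $g=-\RR^\perp w\cdot\nabla\theta$,
which is mean free and lies in $L^2_tL^{4/3}$. Splitting $\theta$ at frequency $N$, we get
$$
|\la g,w\ra|\leq c\|\theta_{>N}\|_{H^1}\|w\|_{H^{1/2}}^2+\|\nabla\theta_{\leq N}\|_{L^\infty}\|w\|_{L^2}^2.
$$
By compactness, $N=N(\cK)$ can be chosen so that $c\|\theta_{>N}\|_{H^1}\leq1/2$.
\end{proof}

\subsection{Exponential integrability}\label{sub:exp}
Let $f\in L^2$, and let $\theta$ be a weak solution with $\|\theta_0\|_{L^2}\leq R$. Choose smooth
divergence free fields $\uu^n\to\uu$ in $L^2_{loc}([0,\infty);L^2)$, and let $f^n,\theta_0^n$ be
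mollifications of $f,\theta_0$. Denote by $\theta^n$ the smooth solution of the \emph{linear} problem
\begin{equation}\label{eq:approx}
\de_t\theta^n+\uu^n\cdot\nabla\theta^n+\Lambda\theta^n=f^n,\qquad\theta^n(0)=\theta^n_0.
\end{equation}

\begin{lemma}\label{lem:exp}
We have $\theta^n(t)\to\theta(t)$ in $L^2$ for every $t\geq0$. For all $\mu>0$ and $\tau\in(0,1]$,
\begin{equation}\label{eq:moments}
\sup_n\sup_{t\geq\tau}\int_{\TT}\e^{\mu|\theta^n(t)|}\,\dd x\leq C(\mu,\tau,R,f).
\end{equation}
If $\theta_0\in H^1$, this holds for $\tau=0$, with a constant depending on $\mu$, $f$ and
$\|\theta_0\|_{H^1}$.
\end{lemma}

\begin{proof}
The functions $\theta^n$ obey \eqref{eq:energy} and \eqref{eq:diss}. As in Lemma \ref{lem:compact}, every
subsequence has a further subsequence converging in $C_wL^2$ and weakly in $L^2_tH^{1/2}$. The limit solves
the linear problem with drift $\uu$, force $f$ and datum $\theta_0$. By Lemma \ref{lem:energy} applied to
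the difference, it equals $\theta$. Comparing the energy equations on $[0,t]$ gives strong convergence.

Let $U(t,t')$ be the solution operator of \eqref{eq:approx} without force. It is a contraction on every
$L^q$, $1\leq q\leq\infty$ (see \cite{CC04}). For mean free $\phi$, the Nash inequality
$\|\phi\|_{L^2}^3\leq c\|\phi\|_{L^1}\|\phi\|_{H^{1/2}}^2$ and the energy equation give
$\|U(t,t')\phi\|_{L^2}\leq c(t-t')^{-1}\|\phi\|_{L^1}$, and likewise for the adjoint. By duality and
interpolation,
$$
\|U(t,t')\phi\|_{L^q}\leq c\,(t-t')^{2/q-1}\|\phi\|_{L^2},\qquad2\leq q\leq\infty.
$$
Split $f=f_1+f_2$ into mean free parts, with $f_1\in L^\infty$ and $\|f_2\|_{L^2}\leq\eps$. Duhamel's
formula on $[t-\tau,t]$ yields
$$
\|\theta^n(t)\|_{L^q}\leq M+c\eps q,\qquad M=c\tau^{-1}(R+\|f\|_{L^2})+\|f_1\|_{L^\infty}.
$$
Therefore $\mu^q\|\theta^n(t)\|_{L^q}^q/q!\leq(2\mu M)^q/q!+(c\mu\eps)^q$ for integers $q\geq1$. For small
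$\eps$ this is summable, which proves \eqref{eq:moments}. If $\theta_0\in H^1$ and $t\leq1$, use Duhamel's
formula on $[0,t]$ and the bound $\|\theta_0\|_{L^q}\leq\eps q+c\eps^{-1}\|\theta_0\|_{H^1}^2$, which
follows from \eqref{eq:trud}.
\end{proof}

By Fatou's lemma, $\theta$ itself satisfies the bounds \eqref{eq:moments}.

\section{The global attractor}\label{sec:attr}
Existence follows directly from the previous section. For regularity, we use Theorem \ref{thm:E} to show
that the high dyadic blocks of $\theta$ are uniformly small in $L^\infty$. At those frequencies, the
nonlinearity is then a small perturbation.

\subsection{Existence: proof of Theorem \ref{thm:main} (1)}
Let $\cA$ be the set \eqref{eq:A}, which is bounded by \eqref{eq:diss}. Time translation gives
$\cA\subset S(t)\cA$. Gluing the past of a bounded solution on $\R$ to an arbitrary forward solution gives
$S(t)\cA\subset\cA$. Lemma \ref{lem:compact} with $f_n=f$ shows that $\cA$ is nonempty and attracts bounded
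sets. Applied to sequences in $\cA=S(n)\cA$, it shows that $\cA$ is compact. Finally, a bounded invariant
set is contained in every closed attracting set, which gives both minimality and maximality. \qed

\subsection{Sobolev regularity: proof of Theorem \ref{thm:main} (2) and (3)}
\begin{proposition}\label{prop:smooth}
Let $f\in H^s$ with $s\geq0$. For all $R>0$ and $\tau\in(0,1]$, there is a compact set
$\cK\subset H^{1+s}$ such that $S(t)\theta_0\subset\cK$ whenever $\|\theta_0\|_{L^2}\leq R$ and
$t\geq3\tau$.
\end{proposition}

\begin{proof}
All bounds below are uniform over weak solutions with $\|\theta_0\|_{L^2}\leq R$. Let $\Delta_j$, $j\geq0$,
be the Littlewood--Paley projections onto $2^{j-1}\leq|k|\leq2^{j+1}$. Thus $\Delta_j$ is the convolution
on $\R^2$ with $K_j=2^{2j}K(2^j\cdot)$, where $K$ is an even Schwartz function with zero integral. We write
$\theta_j=\Delta_j\theta$ and $\uu_j=\Delta_j\uu$.

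\smallskip\noindent\emph{Step 1: smallness of high frequencies.}
For $t\geq2\tau$, apply Theorem \ref{thm:E} on $[t-\tau,t]$. By \eqref{eq:moments},
$E_{\ell+\kappa\tau}(\theta(t-\tau))\leq E_{\kappa\tau}(\theta(t-\tau))\leq C$. After rescaling $h$,
\begin{equation}\label{eq:lE}
\ell E_\ell(\theta(t))\leq C\ell+c\int_{\R^2}\frac{\|\delta_{\ell h}f\|_{L^2}^6}{(1+|h|)^3}\,\dd h,
\end{equation}
and the right-hand side tends to $0$ with $\ell$, by dominated convergence. Take $\ell=2^{-j}$. Since
$\theta_j=\int K_j(h)\delta_h\theta\,\dd h$ and $|K_j(h)|\leq c\ell^3(\ell+|h|)^{-5}$, Jensen's inequality
gives $\|\theta_j\|_{L^6}^6\leq c\ell^3E_\ell(\theta)$. By Bernstein's inequality, there is a sequence
$\eps_j\to0$ such that, for $t\geq2\tau$,
\begin{equation}\label{eq:small}
2^{j/3}\|\theta_j(t)\|_{L^6}+\|\theta_j(t)\|_{L^\infty}+\|\uu_j(t)\|_{L^\infty}\leq\eps_j.
\end{equation}

\smallskip\noindent\emph{Step 2: the dyadic energy balance.}
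Set $b_j=\|\theta_j\|_{L^2}$. We claim that, for a.e. $t\geq2\tau$,
\begin{equation}\label{eq:dyadic}
\ddt b_j+2^{j-1}b_j\leq\|\Delta_jf\|_{L^2}+2^j\gamma_j\sum_{k\geq j-3}b_k,\qquad
\gamma_j=c\sum_{k\leq j}2^{k-j}\eps_k+c\sup_{k\geq j-3}\eps_k.
\end{equation}
Note that $\gamma_j\to0$. Write $\theta=\theta^L+\theta^H$ with $\theta^L=\sum_{k\leq j-4}\theta_k$, and
similarly for $\uu$. Then $\Delta_j(\uu^L\theta^L)=0$, and
$\|\uu^H\cdot\nabla\theta^L\|_{L^2}\leq\|\nabla\theta^L\|_{L^\infty}\|\theta^H\|_{L^2}$. Next,
$$
\Delta_j\nabla\cdot(\uu^L\theta^H)-\uu^L\cdot\nabla\theta_j
=\int\nabla K_j(y)\cdot\delta_{-y}\uu^L\;\theta^H(\cdot-y)\,\dd y
$$
has $L^2$ norm at most $c\|\nabla\uu^L\|_{L^\infty}\|\theta^H\|_{L^2}$, and $\uu^L\cdot\nabla\theta_j$ is
orthogonal to $\theta_j$. Both low frequency gradients are bounded by $c\sum_{k\leq j}2^k\eps_k$. Lastly,
for $k,k'\geq j-3$ we have $\Delta_j(\uu_k\theta_{k'})=0$ unless $|k-k'|\leq6$. Hence
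$$
\|\Delta_j\nabla\cdot(\uu^H\theta^H)\|_{L^2}\leq c\,2^j\Big(\sup_{k\geq j-3}\eps_k\Big)\sum_{k\geq j-3}b_k.
$$
Testing the equation for $\theta_j$ with $\theta_j$ now gives \eqref{eq:dyadic}.

\smallskip\noindent\emph{Step 3: summation.}
Fix an integer $m>1+s$, let $\zeta(t)=\min\{1,(t-2\tau)/\tau\}$, and let $a_j$ be the supremum of
$\zeta^mb_j$ over $t\geq2\tau$ and over all the solutions considered. By \eqref{eq:small},
$a_j\leq C2^{-j/3}$. Young's inequality gives $(\zeta^m)'\leq2^{j-2}\zeta^m+C2^{-(m-1)j}$. Multiplying
\eqref{eq:dyadic} by $\zeta^m$ and integrating, we find
\begin{equation}\label{eq:aj}
a_j\leq g_j+4\gamma_j\sum_{k\geq j-3}a_k,\qquad g_j=2^{2-j}\|\Delta_jf\|_{L^2}+C2^{-mj},
\end{equation}
and $(2^{(1+s)j}g_j)\in\ell^2$. For $N\geq1$, consider the weights
$w_j=2^{j/4}2^{(3/4+s)\min\{j,N\}}$. We know that $(w_ja_j)\in\ell^2$. Since
$w_j\leq8^{1+s}2^{(j-k)/4}w_k$ for $k\geq j-3$,
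$$
\Big\|w_j\sum_{k\geq j-3}a_k\Big\|_{\ell^2}\leq C_s\|w_ja_j\|_{\ell^2},
$$
with $C_s$ independent of $N$. Choose $J$ such that $4C_s\gamma_j\leq1/2$ for $j\geq J$. Using
\eqref{eq:aj} for $j\geq J$ and $a_j\leq C$ for $j<J$, we obtain
$\|w_ja_j\|_{\ell^2}\leq C+\frac12\|w_ja_j\|_{\ell^2}$, uniformly in $N$. Thus
$(2^{(1+s)j}a_j)\in\ell^2$. The set $\cK=\{\phi:\|\Delta_j\phi\|_{L^2}\leq a_j\text{ for all }j\}$ is
therefore compact in $H^{1+s}$, and it contains $\theta(t)$ for $t\geq3\tau$.
\end{proof}

Given a bounded set $B\subset L^2$, take $\tau=1$ and let $R$ bound $B\cup\cA$. Then $\cK$ contains
$\cA=S(3)\cA$, as well as $S(t)B$ for $t\geq3$. The identity map from $(\cK,L^2)$ to $(\cK,H^{1+s})$ is
uniformly continuous, so (2) and (3) follow from (1). \qed

\subsection{Finite dimension: proof of Theorem \ref{thm:main} (4)}
As $\cA$ is invariant and compact in $H^1$, Lemma \ref{lem:stab} shows that $S(t)$ is single-valued on
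$\cA$. We use the following criterion of M\'alek and Pra\v z\'ak \cite[Lemma 1.3]{MP02}. Let $Y$ be a
normed space compactly embedded in a normed space $X$, and let $\mathcal C\subset X$ be bounded. If a map
$\mathcal T$ is Lipschitz from $(\mathcal C,X)$ to $Y$ and $\mathcal C\subset\mathcal T\mathcal C$, then
$\mathcal C$ has finite fractal dimension in $X$.

Take $X=L^2(0,1;L^2)$ and $Y=L^2(0,1;H^{1/2})\cap H^1(0,1;H^{-1})$. Let $\mathcal C$ be the set of
restrictions to $[0,1]$ of solutions in $\cA$, and let $\mathcal T$ be the time shift by $1$, so that
$\mathcal T\mathcal C=\mathcal C$. Let $w$ be the difference of two such solutions. Integrate the
inequality of Lemma \ref{lem:stab} from an initial time in $[0,1]$, and average over that time. This gives
\begin{equation}\label{eq:traj}
\|w(1)\|_{L^2}^2+\int_1^2\|w\|_{H^{1/2}}^2\,\dd t\leq C\int_0^1\|w\|_{L^2}^2\,\dd t.
\end{equation}
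Since $\cA$ is bounded in $L^4$, the equation gives $\|\de_tw\|_{H^{-1}}\leq C\|w\|_{H^{1/2}}$. So the
criterion applies. By \eqref{eq:traj}, $\theta\mapsto\theta(1)$ is a Lipschitz map of $\mathcal C$ onto
$\cA$, and $\cA$ has finite fractal dimension in $L^2$. For $\sigma<1+s$, interpolation shows that the
identity is H\"older continuous from $(\cA,L^2)$ to $H^\sigma$, and the claim follows. \qed

\subsection{Strong solutions: proof of Corollary \ref{cor:wp}}
Let $\theta$ be a weak solution with $\theta_0\in H^1$. Expand the exponential in \eqref{eq:E}, and use
\eqref{eq:trud} together with $\|\delta_h\theta_0\|_{L^2}\leq|h|\|\theta_0\|_{H^1}$. We get
$$
\ell E_\ell(\theta_0)\leq C\int_{\R^2}\frac{|h|^2\|\delta_{\ell h}\theta_0\|_{H^1}^4}{(1+|h|)^5}\,\dd h\to0
\qquad\text{as }\ell\to0.
$$
By the last part of Lemma \ref{lem:exp}, Theorem \ref{thm:E} applies on $[0,t]$. Hence \eqref{eq:lE} holds
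for $0\leq t\leq2$ as well, once $\ell E_\ell(\theta_0)$ is added to its right-hand side. Consequently
\eqref{eq:small} and \eqref{eq:dyadic} hold from time $0$. Repeat Step 3 with $s=0$ and $\zeta\equiv1$,
adding $\|\Delta_j\theta(0)\|_{L^2}$ to $g_j$. It shows that the orbit lies in a compact subset of $H^1$.
Continuity in $H^1$ then follows from continuity in $L^2$, and uniqueness from Lemma \ref{lem:stab}. \qed

\section{Forces below the threshold}\label{sec:sharp}
Throughout this section, $-1/2\leq s<0$. The force that makes $\theta$ a steady state is
$$
\cF(\theta)=\Lambda\theta+\nabla\cdot(\theta\RR^\perp\theta).
$$
The map $\cF$ is continuous from $H^{1/2}$ to $H^{-1}$, and for smooth $\theta$ and $\eta$,
\begin{equation}\label{eq:Fdiff}
\|\cF(\theta+\eta)-\cF(\theta)\|_{H^{-1}}\leq C_\theta(1+\|\eta\|_{L^\infty})\|\eta\|_{L^2}.
\end{equation}
Every smooth force has a steady state in $H^{1/2}$, by the Galerkin method and the a priori bound
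$\|\theta\|_{H^{1/2}}\leq\|f\|_{H^{-1/2}}$. This state lies in $\cA_f$, so it is smooth by Theorem
\ref{thm:main}. Therefore
\begin{equation}\label{eq:dense}
\{\cF(\theta):\theta\text{ smooth}\}\text{ is dense in }H^s.
\end{equation}
Both parts of Theorem \ref{thm:sharp} exploit scaling: for $s<0$, a small force can sustain a structure of
large amplitude, provided that it is sufficiently concentrated.

\subsection{Infinite dimension: proof of Theorem \ref{thm:sharp} (1)}
For smooth $\theta$, let
$$
L_\theta w=\Lambda w+\RR^\perp\theta\cdot\nabla w+\RR^\perp w\cdot\nabla\theta
$$
act on complex mean free functions. This operator is elliptic of order one. With domain $H^1$, it is
m-sectorial on $L^2$ and has compact resolvent. Its negative generates an analytic semigroup on $L^2$ and,
by conjugation with a power of the resolvent, on $H^{-3}$. We call $\theta$ \emph{hyperbolic} if
$L_\theta$ has no eigenvalue on the imaginary axis. Its \emph{index} is the number of eigenvalues with
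negative real part, counted with multiplicity.

Bounding the dimension of an attractor from below by an index is classical \cite{BV92}. We need the bound
to survive rough perturbations of the force.

\begin{lemma}\label{lem:persist}
If $\bar\theta$ is smooth and hyperbolic of index $d\geq1$, then $\cA_f$ has Hausdorff dimension at least
$d$ for all $f$ in an $H^{-1/2}$ neighborhood of $\cF(\bar\theta)$.
\end{lemma}

\begin{proof}
Let $L=L_{\bar\theta}$, let $\Pi$ be its spectral projection for the left half plane, and let $Z$ be the
$d$-dimensional space of real functions in the range of $\Pi$. The elements of $Z$ are smooth, and $\Pi$
is bounded on $H^{-3}$. For some $\beta>0$ we have
$\|\e^{-tL}(1-\Pi)\|_{H^{-3}\to H^{-3}}\leq C\e^{-\beta t}$, and $Z$ has a scalar product, with norm
$|\cdot|$, such that $(-Lp,p)\geq\beta|p|^2$.

Let $\varrho>0$ be small, and suppose that $g=f-\cF(\bar\theta)$ satisfies $\|g\|_{H^{-1/2}}<\varrho^2$.
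Assume first that $f\in L^2$. For $\xi\in Z$ with $|\xi|\leq\varrho$, let $\bar\theta+w_\xi$ be the solution
with datum $\bar\theta+\xi$. By Corollary \ref{cor:wp} and Lemma \ref{lem:stab}, it is unique, and
$(\xi,t)\mapsto w_\xi(t)\in L^2$ is continuous. The function $w=w_\xi$ satisfies
\begin{equation}\label{eq:w}
\|\de_tw+Lw\|_{H^{-3}}\leq\varrho^2+c\|w\|_{L^2}^2,\qquad
\ddt\|w\|_{L^2}^2+\|w\|_{L^2}^2\leq C\|w\|_{H^{-3}}^2+C\varrho^4.
\end{equation}
The first bound holds because $\de_tw+Lw=g-\nabla\cdot(w\RR^\perp w)$. The second follows from Lemma
\ref{lem:energy} and interpolation of $L^2$ between $H^{1/2}$ and $H^{-3}$.

Let $t_\xi\in[0,\infty]$ be the first time at which $|\Pi w|=\varrho$, and set
$y(t)=\max_{[0,t]}\|w\|_{L^2}$. For $t\leq t_\xi$, Duhamel's formula for $(1-\Pi)w$ gives
$\|w(t)\|_{H^{-3}}\leq C(\varrho+y(t)^2)$. By \eqref{eq:w}, $y\leq C_1(\varrho+y^2)$ and
$y(0)\leq C_1\varrho$. If $4C_1^2\varrho<1$, continuity forces $y\leq2C_1\varrho$ up to time $t_\xi$. Thus
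the $C^1$ function $p=\Pi w$ satisfies $\dot p=-Lp+O(\varrho^2)$ up to that time. For small $\varrho$, it
follows that $\ddt|p|^2>0$ at $t_\xi$ whenever $t_\xi<\infty$.

Because of this transversality, for each $T>0$ the map $\xi\mapsto\Pi w_\xi(\min\{t_\xi,T\})$ is a
continuous self-map of the closed ball $|\xi|\leq\varrho$. It is the identity on the boundary, so it is
onto by Brouwer's theorem. Hence each $p_*\in Z$ with $|p_*|<\varrho$ equals $\Pi w_\xi(T)$ for some $\xi$.

For general $f$, apply this with $T=n$ and with forces $f_n\in L^2$ converging to $f$ in $H^{-1/2}$. Lemma
\ref{lem:compact} gives $p_*\in\Pi(\cA_f-\bar\theta)$. So a Lipschitz image of $\cA_f$ contains a
$d$-dimensional ball.
\end{proof}

\begin{lemma}\label{lem:hyp}
If $\theta$ is smooth, then $a\theta$ is hyperbolic for all $a\in\R$ outside a discrete set.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $a$ for which there is $z\in\mathbb C$ such that both $z$ and $-z$ are
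eigenvalues of $L_{a\theta}$. The spectrum is invariant under conjugation, so $a\theta$ is hyperbolic for
$a\notin\Sigma$. For $a$ near a given $a_0$, the spectra lie in a common sector
$|\operatorname{Im}z|\leq C(C+\re z)$. All such pairs $\pm z$ therefore lie in a fixed disc, whose boundary
may be taken disjoint from the spectrum of $L_{a_0\theta}$. If $z_i(a)$ are the eigenvalues in this disc,
then $\prod_{i,j}(z_i(a)+z_j(a))$ is analytic near $a_0$ (see \cite[Ch.~VII, \S\S1--2]{Kato}). Thus $\Sigma$
is locally the zero set of an analytic function, and it is either discrete or all of $\R$. But
$0\notin\Sigma$.
\end{proof}

We now use the unstable vortex of Castro, Faraco, Mengual and Solera \cite{CFMS}. They constructed a real
$\bar\Theta\in C_c^\infty(\R^2)$, a number $z_0$ with $\re z_0>0$, and a nonzero
$W\in L^2(\R^2;\mathbb C)$ such that
\begin{equation}\label{eq:vortex}
z_0W+\mathcal LW=0,\qquad\mathcal LW=\RR^\perp\bar\Theta\cdot\nabla W+\RR^\perp W\cdot\nabla\bar\Theta,
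\end{equation}
with the Riesz transforms of the plane. (Their sign convention for the velocity amounts to replacing
$\bar\Theta$ by $-\bar\Theta$.) Dissipation is also treated as a perturbation of this instability in
\cite{MS26}, where it yields nonuniqueness for time-dependent forces.

\begin{lemma}\label{lem:index}
Given a smooth $\theta$, an integer $d\geq1$ and $\eps>0$, there is a smooth $\bar\theta$ of index at least
$d$ with $\|\cF(\bar\theta)-\cF(\theta)\|_{H^s}<\eps$.
\end{lemma}

\begin{proof}
Fix distinct points $x^1,\dots,x^d\in\TT$. For $\phi\in C_c^\infty(\R^2)$ and small $r$, regard
$\phi^{j,r}=\phi((\cdot-x^j)/r)$ as a function on $\TT$. On a fundamental cell, the periodic and planar
Riesz kernels differ by a smooth function. Hence, uniformly on the cell centered at $x^j$,
\begin{equation}\label{eq:perriesz}
\RR^\perp\phi^{j,r}=(\RR^\perp\phi)((\cdot-x^j)/r)+O(r^2).
\end{equation}
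In particular, $\RR^\perp\phi^{j,r}=O(r^2)$ near the other points. Put $A=\log(1/r)$, and let $\eta_r$ be
$A\sum_{j=1}^dj\bar\Theta^{j,r}$ minus its mean. Then $\|\eta_r\|_{L^2}\leq CAr$, while
$\|\eta_r\|_{L^\infty}$, $\|\RR^\perp\eta_r\|_{L^\infty}$ and $\|\eta_r\|_{H^1}$ are $O(A)$. So
$\cF(\theta+\eta_r)-\cF(\theta)$ is $O(A^2)$ in $L^2$, and $O(A^2r)$ in $H^{-1}$ by \eqref{eq:Fdiff}. Its
$H^s$ norm is $O(A^2r^{-s})$, which tends to $0$. It remains to show that
$M_r=(r/A)L_{\theta+\eta_r}$ has $d$ eigenvalues in the open left half plane, along a sequence $r\to0$.

\smallskip\noindent\emph{Step 1: approximate eigenfunctions.}
Truncating and mollifying $W$, and using Friedrichs' commutator lemma, we find $\phi\in C_c^\infty(\R^2)$
of unit $L^2$ norm with $\|(z_0+\mathcal L)\phi\|_{L^2}$ as small as we like. Let $w$ be $\phi^{j,r}$ minus
its mean, so that $\|w\|_{L^2}$ is comparable to $r$. The contributions of $\Lambda$ and $\theta$ to $M_rw$
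are $O(r/A)$ in $L^2$. By \eqref{eq:perriesz},
$(jz_0+M_r)w=j((z_0+\mathcal L)\phi)^{j,r}+o(r)$ in $L^2$. Consequently,
\begin{equation}\label{eq:quasi}
\lim_{r\to0}\ \inf_{\|w\|_{L^2}=1}\|(jz_0+M_r)w\|_{L^2}=0,\qquad j=1,\dots,d.
\end{equation}

\smallskip\noindent\emph{Step 2: accretivity up to bounded rank.}
The field $\bb=(r/A)\nabla\eta_r$ satisfies $|\bb|+r|\nabla\bb|\leq C$, and its support $\Omega$ has measure
$O(r^2)$. Since transport and the Riesz transforms are antisymmetric,
$$
\re\la M_rw,w\ra\geq\la T_rw,w\ra-o(1)\|w\|_{L^2}^2,\qquad
T_rw=\tfrac12\big(\bb\cdot\RR^\perp w-\RR^\perp\cdot(\bb w)\big).
$$
With $|x-y|$ the distance on $\TT$, the symmetric kernel of $T_r$ is bounded by
$$
C\min\{1,|x-y|/r\}\,|x-y|^{-2}\big(\mathbf 1_\Omega(x)+\mathbf 1_\Omega(y)\big).
$$
The part $|x-y|\leq\delta r$ has operator norm at most $C\delta$, and the rest has Hilbert--Schmidt norm at
most $C/\delta$. So the compression of the latter to mean free functions has at most $C\delta^{-4}$
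eigenvalues of modulus greater than $\delta$. Let $\beta=\frac12\re z_0$ and fix $\delta$ small. For small
$r$, we obtain orthogonal projections $P_r$ of a fixed finite rank, and a fixed $C_2>0$, such that
$$
\re\la(M_r+C_2P_r)w,w\ra\geq-\beta\|w\|_{L^2}^2.
$$

\smallskip\noindent\emph{Step 3: true eigenvalues.}
For $\re z>\beta$, the operator $G_r(z)=(z+M_r+C_2P_r)^{-1}$ exists and has norm at most
$(\re z-\beta)^{-1}$. Let $X_r(z)$ be the restriction of $1-C_2P_rG_r(z)$ to the range of $P_r$. If
$X_r(z)p=0$ with $p\neq0$, then $(z+M_r)G_r(z)p=0$, so $-z$ is an eigenvalue of $M_r$. On the other hand,
the unit vectors given by \eqref{eq:quasi} satisfy $w=C_2G_r(jz_0)P_rw+o(1)$. Hence $P_rw$ stays away from
$0$, while $X_r(jz_0)P_rw\to0$. It follows that $\det X_r(jz_0)\to0$.

The holomorphic functions $\det X_r$ are locally bounded on $\re z>\beta$ and tend to $1$ as
$\re z\to\infty$, both uniformly in $r$. By Montel's theorem, a subsequence converges to a nonzero function
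that vanishes at $z_0,2z_0,\dots,dz_0$. By Hurwitz's theorem, $\det X_r$ eventually has a zero near each
of these points.
\end{proof}

An index of at least $d$ persists when $\bar\theta$ is replaced by $a\bar\theta$ with $a$ close to $1$. By
Lemma \ref{lem:hyp}, the state in Lemma \ref{lem:index} may thus be taken hyperbolic. Lemma
\ref{lem:persist} and \eqref{eq:dense} now show that, for each $d$, the forces whose attractor has
Hausdorff dimension at least $d$ contain an open dense subset of $H^s$. Intersecting over $d$ proves part
(1). \qed

\subsection{Loss of regularity: proof of Theorem \ref{thm:sharp} (2)}
Now let $-1/2<s<0$. The mechanism is the following. An oscillation is forced cheaply near a degenerate
stagnation point, and is then carried to higher frequencies by converging streamlines.

\begin{lemma}\label{lem:ratio}
The infimum of $\|\cF(\Theta)\|_{H^s}/\|\Theta\|_{H^{1+s}}$ over nonzero, real, mean free trigonometric
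polynomials $\Theta$ is zero.
\end{lemma}

\begin{proof}
By approximation, it suffices to consider smooth $\Theta$. We use the basic asymptotic expansion for
pseudodifferential operators \cite[Ch.~VIII, \S7]{Taylor}. Let $P$ be a Fourier multiplier whose symbol $p$
is smooth and homogeneous of degree $\sigma$ away from $0$. If $a,\phi$ are smooth, $\phi$ is real, and
$\nabla\phi\neq0$ on the support of $a$, then, uniformly on $\TT$ as $k\to\infty$,
\begin{equation}\label{eq:wkb}
P(a\e^{ik\phi})=k^\sigma p(\nabla\phi)\,a\e^{ik\phi}+O(k^{\sigma-1}).
\end{equation}

Let $\psi$ be real with $\Lambda\psi=\mu\psi$, $\mu>0$, and put $\vv=\nabla^\perp\psi$. Let $\gamma>0$, and
let $a\not\equiv0$ be real, smooth and supported in $\{\vv\neq0\}$. Define $\Theta_k$ as
$k\mu\psi+k^{1/2}\zeta$ minus its mean, where $\zeta=a\cos(k\gamma\psi)$. Then
$$
\cF(\Theta_k)=k\mu^2\psi+k^{1/2}\Lambda\zeta+k^{3/2}\vv\cdot\nabla\zeta
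+k^{3/2}\mu\,\RR^\perp\zeta\cdot\nabla\psi+k\,\RR^\perp\zeta\cdot\nabla\zeta.
$$
By \eqref{eq:wkb}, $\RR^\perp\zeta=-a\sin(k\gamma\psi)\vv/|\vv|+O(1/k)$. As $\vv\cdot\nabla\psi=0$, we get
$\RR^\perp\zeta\cdot\nabla\psi=O(1/k)$ and $\RR^\perp\zeta\cdot\nabla\zeta=O(1)$. Therefore
$$
\cF(\Theta_k)=k^{3/2}g\cos(k\gamma\psi)+O(k),\qquad g=\vv\cdot\nabla a+\gamma|\vv|a.
$$
Since $s>-1/2$, we have $k=o(k^{3/2+s})$. Applying \eqref{eq:wkb} to $\Lambda^s$ and $\Lambda^{1+s}$ gives
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\frac{\|\cF(\Theta_k)\|_{H^s}^2}{\|\Theta_k\|_{H^{1+s}}^2}
=\frac{\int|\vv|^{2s}g^2\,\dd x}{\gamma^2\int|\vv|^{2+2s}a^2\,\dd x}.
\end{equation}

We now choose $\psi$. Take an integer $N$ with $2N(1+2s)>1$. If $\mu^2$ is a large power of $5$, there are
$N+1$ distinct pairs of positive integers with $p_j^2+q_j^2=\mu^2$. Let
$\psi=\sum_jc_j\cos(p_jx_1)\sin(q_jx_2)$. On the line $x_2=0$ we have $\psi=0$ and $\vv=(V(x_1),0)$, where
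$V=-\sum_jc_jq_j\cos(p_jx_1)$ is even. Choose $(c_j)\neq0$ so that the derivatives of $V$ of orders
$0,2,\dots,2N-2$ vanish at $0$. As $V\not\equiv0$, we may normalize so that $V=x_1^m(1+O(x_1))$, with
$m\geq2N$. Set $\nu=m(1+2s)>1$.

Fix nonzero $\alpha\in C_c^\infty(0,\infty)$ and $\beta\in C_c^\infty(\R)$. For large $\gamma$, $V>0$ on a
compact interval $I$ whose interior contains the support of $\alpha(\gamma\,\cdot)$. On a thin rectangle
around $I\times\{0\}$, the functions $(x_1,\psi)$ are coordinates, with Jacobian of modulus $v_1$. For small
$\delta$, let $a=\alpha(\gamma x_1)\beta(\psi/\delta)$ on this rectangle and $a=0$ elsewhere. Then
$g=\gamma[v_1\alpha'(\gamma x_1)+|\vv|\alpha(\gamma x_1)]\beta(\psi/\delta)$ there. As $\delta\to0$, the
right-hand side of \eqref{eq:limit} tends to
$$
\frac{\int V(x/\gamma)^{1+2s}(\alpha'+\alpha)^2\,\dd x}{\int V(x/\gamma)^{1+2s}\alpha^2\,\dd x},
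\qquad\text{which as $\gamma\to\infty$ tends to}\qquad
\frac{\int_0^\infty x^\nu(\alpha'+\alpha)^2\,\dd x}{\int_0^\infty x^\nu\alpha^2\,\dd x}.
$$
Finally, take $\alpha=\e^{-x}\chi_\eps$. Here $0\leq\chi_\eps\leq1$ equals $1$ on $[2\eps,1/\eps]$, is
supported in $[\eps,2/\eps]$, and satisfies $|\chi_\eps'|\leq c/x$. The numerator is
$\int x^\nu\e^{-2x}|\chi_\eps'|^2\dd x$, which tends to $0$ with $\eps$ because $\nu>1$. The denominator has
a positive limit.
\end{proof}

\begin{lemma}\label{lem:local}
Given a smooth $\theta$ and $\eps>0$, there is a real trigonometric polynomial $\eta$, with frequencies in
$|k|>1/\eps$, such that
$$
\|\eta\|_{H^{1/2}}<\eps,\qquad\|\eta\|_{H^{1+s}}\geq\tfrac12,\qquad
\|\cF(\theta+\eta)-\cF(\theta)\|_{H^s}<\eps.
$$
\end{lemma}

\begin{proof}
Take $\Theta$ from Lemma \ref{lem:ratio} with $\|\cF(\Theta)\|_{H^s}<\eps\|\Theta\|_{H^{1+s}}$. Let $x^0$ be
a maximum point of $\Lambda^{-1}\theta$, so that $\RR^\perp\theta(x^0)=0$. Let $B_n$ be the disc centered at
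$x^0$ of measure $\nu_n^2$, where $\nu_n=n^{-1-s}/\|\Theta\|_{H^{1+s}}$. Let $\chi_n$ be the square Fej\'er
mean of $\mathbf 1_{B_n}$ of order $N_n=\lfloor n^{1+s/2}\rfloor$. Because $s<0$, we have both $N_n=o(n)$ and
$N_n\nu_n\to\infty$. Thus $0\leq\chi_n\leq1$ and $\|\chi_n-\mathbf 1_{B_n}\|_{L^2}=o(\nu_n)$, whence
\begin{equation}\label{eq:chi}
\|\chi_n\|_{L^2}=(1+o(1))\nu_n,\qquad\|\chi_n^2-\chi_n\|_{L^2}+\|\chi_n\RR^\perp\theta\|_{L^2}=o(\nu_n).
\end{equation}
For a mean free trigonometric polynomial $Q$, write $Q_{[n]}(x)=Q(nx)$. If $P$ is a multiplier as in
\eqref{eq:wkb}, Plancherel's theorem and $N_n=o(n)$ give, for large $n$,
\begin{equation}\label{eq:mod}
\|\chi_nQ_{[n]}\|_{L^2}=\|\chi_n\|_{L^2}\|Q\|_{L^2},\qquad
\|P(\chi_nQ_{[n]})-n^\sigma\chi_n(PQ)_{[n]}\|_{L^2}=o(n^\sigma\nu_n).
\end{equation}
Set $\eta_n=\chi_n\Theta_{[n]}$. For large $n$, its frequencies lie in $|k|\geq n/2$. Moreover
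$\|\eta_n\|_{H^{1+s}}\to1$, and $\|\eta_n\|_{H^{1/2}}\to0$ because $1+s>1/2$. Consider
$$
e_n=\cF(\theta+\eta_n)-\cF(\theta)-n\chi_n\cF(\Theta)_{[n]}.
$$
Use \eqref{eq:chi}, the bound $\|\nabla\eta_n\|_{L^\infty}\leq Cn$, and \eqref{eq:mod} with
$P=\Lambda,\RR^\perp,\nabla$. Up to errors $o(n\nu_n)$ in $L^2$,
$$
\Lambda\eta_n=n\chi_n(\Lambda\Theta)_{[n]},\qquad
\RR^\perp\eta_n\cdot\nabla\eta_n=n\chi_n(\RR^\perp\Theta\cdot\nabla\Theta)_{[n]},\qquad
\RR^\perp\theta\cdot\nabla\eta_n+\RR^\perp\eta_n\cdot\nabla\theta=0.
$$
So $\|e_n\|_{L^2}=o(n\nu_n)$. By \eqref{eq:Fdiff} and \eqref{eq:mod}, $\|e_n\|_{H^{-1}}=O(\nu_n)$.
Interpolation gives $\|e_n\|_{H^s}=o(n^{1+s}\nu_n)=o(1)$. Since
$\|n\chi_n\cF(\Theta)_{[n]}\|_{H^s}\to\|\cF(\Theta)\|_{H^s}/\|\Theta\|_{H^{1+s}}<\eps$, we may take
$\eta=\eta_n$ with $n$ large.
\end{proof}

Start from any smooth $\theta^{(0)}$ and any $\eps>0$. Define $\theta^{(i)}=\theta^{(i-1)}+\eta^{(i)}$ by
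Lemma \ref{lem:local}, with parameters $\eps_i\leq2^{-i}\eps$ so small that the $\eta^{(i)}$ have disjoint
sets of frequencies. Then $\theta^{(i)}$ converges in $H^{1/2}$ to some $\theta\notin H^{1+s}$, while
$\cF(\theta^{(i)})$ converges in $H^s$ to some $f$ with $\|f-\cF(\theta^{(0)})\|_{H^s}\leq\eps$. By
continuity, $\cF(\theta)=f$, so $\theta$ is a steady weak solution and $\theta\in\cA_f$. In view of
\eqref{eq:dense}, part (2) is proved. \qed

\appendix

\section{Exponential estimates}\label{app:exp}
Here we prove the estimate for the functionals \eqref{eq:E} on which Section \ref{sec:attr} is based.

\begin{theorem}\label{thm:E}
There are absolute constants $\lambda\geq1$ and $\kappa>0$ with the following property. Let $f\in L^2$,
and let $\theta$ be a weak solution whose approximations \eqref{eq:approx} satisfy \eqref{eq:moments} for
some $\tau\geq0$ and all $\mu>0$. Then, for $\tau\leq t_0\leq t_1$ and $\ell>0$,
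$$
E_\ell(\theta(t_1))\leq E_{\ell+\kappa(t_1-t_0)}(\theta(t_0))
+c\int_{\R^2}\frac{\|\delta_hf\|_{L^2}^6}{(\ell+|h|)^3}\,\dd h+C(t_1-t_0),
$$
where $C$ depends only on $f$ and on the bounds in \eqref{eq:moments}.
\end{theorem}

\subsection{Finite differences and convexity estimates}
For now $\lambda\geq1$ is arbitrary. It is essential that the constants $c$ do not depend on $\lambda$ or
$\ell$; those that depend on $\lambda$ are written $c_\lambda$. For $a,b\in\R$, set
$$
\Phi(a)=a^6\e^{\lambda|a|},\qquad G(a)=a\Phi'(a)=(6+\lambda|a|)\Phi(a),\qquad
\Gamma(a,b)=(\Phi'(a)-\Phi'(b))(a-b).
$$
The functions $\Phi$ and $G$ are even and convex, and $\Gamma\geq0$. For $0<\sigma\leq1$,
\begin{gather}
\Phi(\sigma a)\leq\sigma^6\Phi(a),\qquad G(\sigma a)\leq\sigma^6G(a),\qquad
\lambda\Phi(a)\leq|\Phi'(a)|,\label{eq:P1}\\
\Gamma(a,b)\geq\sigma|\Phi'(a)|\,|a-b|\qquad\text{whenever }|a-b|\geq\sigma|a|.\label{eq:P2}
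\end{gather}
For \eqref{eq:P2}, we may assume $a>0$. As $\Phi'(a)/a$ increases on $(0,\infty)$, we have
$\Phi'((1-\sigma)a)\leq(1-\sigma)\Phi'(a)$ and $\Phi'((1+\sigma)a)\geq(1+\sigma)\Phi'(a)$, and the claim
follows from the monotonicity of $\Phi'$. Next, for a probability density $p$ and a function $b$,
\begin{equation}\label{eq:P3}
\Big|\int p(y)b(y)\,\dd y\Big|\leq\frac{|a|}2\quad\Longrightarrow\quad
G(a)\leq16\int p(y)\Gamma(a,b(y))\,\dd y.
\end{equation}
Indeed, $\int p|a-b|\geq|a|/2$, so the set $\{|a-b|\geq|a|/4\}$ contributes at least $|a|/4$ to this
integral. On that set, use \eqref{eq:P2} with $\sigma=1/4$.

In the next three lemmas, $\phi\in H^{1/2}$ satisfies $\int\e^{\mu|\phi|}<\infty$ for all $\mu$. We write
$\rho=\rho(h)=\ell+|h|$ and
$$
\mathcal D(x,h)=\int_{\R^2}\frac{\Gamma(\delta_h\phi(x),\delta_h\phi(x+y))}{|y|^3}\,\dd y.
$$
With all integrals taken over $(x,h)\in\TT\times\R^2$, define
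$$
D=\iint\frac{\mathcal D}{\rho^5},\quad
Q=\iint\frac{G(\delta_h\phi)}{\rho^6},\quad
N=\iint\frac{\Phi(\delta_h\phi)|\delta_h\RR^\perp\phi|}{\rho^6},\quad
F=\iint\frac{|\Phi'(\delta_h\phi)||\delta_hf|}{\rho^5}.
$$
Note that $Q<\infty$. The first lemma is a Hardy-type lower bound for the dissipation $D$.

\begin{lemma}\label{lem:hardy}
$Q\leq cD$.
\end{lemma}

\begin{proof}
Let $M\geq1$ be a large number, to be fixed below. Given $x$ and $h$, put $a=\delta_h\phi(x)$ and
$r=M\rho$. Let $p=r^{-2}\varphi(\cdot/r)$, where $\varphi$ is a fixed smooth probability density supported
in the unit disc. Consider
$$
m=\int p(y)\,\delta_h\phi(x+y)\,\dd y=\int[p(y-h)-p(y)]\,\delta_y\phi(x)\,\dd y.
$$
Since $|h|\leq r/M$, the number $2|m|$ is at most $c_0/M$ times the average of $|\delta_y\phi(x)|$ over
$|y|\leq2r$, with $c_0$ absolute. Let $M\geq c_0$. If $|a|\leq2|m|$, then \eqref{eq:P1} and Jensen's
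inequality bound $G(a)$ by $(c_0/M)^6$ times the average of $G(\delta_y\phi(x))$ over that disc. Otherwise,
\eqref{eq:P3} applies, and $p(y)\leq cr|y|^{-3}$. In both cases,
$$
G(\delta_h\phi(x))\leq cM\rho\,\mathcal D(x,h)+\frac{c}{M^8\rho^2}\int_{|y|\leq2M\rho}G(\delta_y\phi(x))\,\dd y.
$$
Divide by $\rho^6$ and integrate. If $|y|\leq2M\rho(h)$, then $\rho(h)\geq\rho(y)/(3M)$, and
$$
\int_{\{h:\,\rho(h)\geq\rho(y)/(3M)\}}\rho(h)^{-8}\,\dd h\leq cM^6\rho(y)^{-6}.
$$
Hence $Q\leq cMD+cM^{-2}Q$. It remains to fix $M$ so that $cM^{-2}\leq1/2$.
\end{proof}

The second lemma shows that transport is small relative to dissipation, with no restriction on the size
of $\phi$.

\begin{lemma}\label{lem:drift}
$N\leq c\lambda^{-1}D$.
\end{lemma}

\begin{proof}
Write $a=\delta_h\phi(x)$, $b=\delta_h\phi(x+y)$ and $\xi=|\delta_y\phi(x)|$. We start from the splitting
of \cite{CV12,CTV15}, in the form
\begin{equation}\label{eq:split}
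|\delta_h\RR^\perp\phi(x)|\leq c\int_{|y|\leq4\rho}\frac{|a-b|}{|y|^2}\,\dd y
+c\rho\int_{|y|\geq\rho}\frac{\xi}{|y|^3}\,\dd y.
\end{equation}
To see it, let $K^{out}$ be the Riesz kernel times a smooth radial cutoff at scale $\rho$, equal to $0$ for
$|y|\leq2\rho$ and to $1$ for $|y|\geq4\rho$. The rest of the kernel gives the first term. The contribution
of $K^{out}$ is $\int[K^{out}(y-h)-K^{out}(y)]\delta_y\phi(x)\dd y$. Since $|h|\leq\rho$, the bracket
vanishes for $|y|<\rho$ and is bounded by $c\rho|y|^{-3}$. This proves \eqref{eq:split} for smooth $\phi$.
For fixed $h$, both sides are continuous from $H^{1/2}$ to $L^2$, so it holds for a.e. $x$ in general.

For $|y|\leq4\rho$, take $\sigma=|y|/(4\rho)$. According to whether $|a-b|<\sigma|a|$ or not,
\eqref{eq:P1} and \eqref{eq:P2} give $\lambda\Phi(a)|a-b|\leq\sigma G(a)+\sigma^{-1}\Gamma(a,b)$. Therefore
\begin{equation}\label{eq:in}
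\lambda\Phi(a)\int_{|y|\leq4\rho}\frac{|a-b|}{|y|^2}\,\dd y\leq2\pi G(a)+4\rho\,\mathcal D(x,h).
\end{equation}
For $|y|\geq\rho$, take $\sigma=(\rho/|y|)^{5/6}$. According to whether $\sigma\xi\leq|a|$ or not,
\eqref{eq:P1} gives $\lambda\Phi(a)\xi\leq\sigma^{-1}G(a)+\sigma^6G(\xi)$. Therefore
\begin{equation}\label{eq:out}
\lambda\Phi(a)\,\rho\int_{|y|\geq\rho}\frac{\xi}{|y|^3}\,\dd y
\leq12\pi G(a)+\rho^6\int_{|y|\geq\rho}\frac{G(\delta_y\phi(x))}{|y|^8}\,\dd y.
\end{equation}
Divide \eqref{eq:in} and \eqref{eq:out} by $\rho^6$ and integrate. The set $\{h:\rho(h)\leq|y|\}$ has area at
most $\pi|y|^2$. It is empty unless $|y|\geq\ell$, in which case $\rho(y)\leq2|y|$. So the last term
contributes at most $cQ$. We conclude that $\lambda N\leq c(Q+D)$, and Lemma \ref{lem:hardy} ends the proof.
\end{proof}

\begin{lemma}\label{lem:force}
Let $f\in L^2$ and $\omega(h)=\|\delta_hf\|_{L^2}$. Then
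$$
F\leq\frac{D}{8\pi}+c_\lambda\int_{\R^2}\frac{\omega^6}{\rho^4}\,\dd h
+C(f,\lambda)\sup_h\|\Phi'(\delta_h\phi)\|_{L^2}.
$$
\end{lemma}

\begin{proof}
Fix $h$, and put $z=\delta_h\phi$, $d=\int\mathcal D(x,h)\dd x$ and $q=\int G(z)\dd x$. Since $z$ is mean
free, \eqref{eq:P3} with $p$ uniform on $[-\pi,\pi]^2$ gives $q\leq cd$. The $C^1$ function
$\Psi=\Phi^{1/2}$ satisfies $(\Psi')^2\leq\Phi''$, because
$\Phi''/\Phi=(6/|a|+\lambda)^2-6/a^2\geq\frac56(\Phi'/\Phi)^2$. By the Cauchy--Schwarz inequality,
$(\Psi(a)-\Psi(b))^2\leq\Gamma(a,b)$. The Sobolev embedding, applied to $\Psi(z)$, now yields
$$
\|z\|_{L^{12}}^6\leq\|\Phi(z)\|_{L^2}=\|\Psi(z)\|_{L^4}^2\leq c(d+q)\leq cd.
$$
In particular, $\|z^5\|_{L^2}\leq\|z\|_{L^6}\|z\|_{L^{12}}^4\leq cq^{1/6}d^{2/3}$. As
$|\Phi'(a)|\leq c_\lambda(|a|^5+\Phi(a))$, for every $\eps>0$ we have
$$
\int_{\TT}|\Phi'(z)||\delta_hf|\,\dd x\leq c_\lambda\omega\big(q^{1/6}d^{2/3}+d\big)
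\leq\eps\Big(d+\frac q\rho\Big)+c_\lambda\eps^{-5}\rho\,\omega^6+c_\lambda\omega d.
$$
Translations are continuous in $L^2$, so there is $h_0=h_0(f,\lambda,\eps)>0$ such that the last term is at
most $\eps d$ for $|h|\leq h_0$. After division by $\rho^5$, the region $|h|\leq h_0$ contributes to $F$ at
most $\eps(2D+Q)+c_\lambda\eps^{-5}\int\omega^6\rho^{-4}\dd h$. By Lemma \ref{lem:hardy}, an absolute choice
of $\eps$ makes the first of these terms at most $D/(8\pi)$. The region $|h|>h_0$ contributes at most
$ch_0^{-3}\|f\|_{L^2}\sup_h\|\Phi'(\delta_h\phi)\|_{L^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:E}}
The smooth function $z^n(t,x,h)=\delta_h\theta^n(t,x)$ solves
$$
\big(\de_t+\uu^n\cdot\nabla_x+\delta_h\uu^n\cdot\nabla_h+\Lambda_x\big)z^n=\delta_hf^n,
$$
and $\nabla_h\cdot\delta_h\uu^n=0$. Let $\ell(t)=\ell+\kappa(t_1-t)$ and $\rho=\ell(t)+|h|$. Multiply by
$\Phi'(z^n)\rho^{-5}$ and integrate over $\TT\times\R^2$. The transport in $x$ drops out. By symmetrization,
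the term with $\Lambda_x$ equals $D[\theta^n]/(4\pi)$, where $D[\theta^n]$ is $D$ computed for
$\phi=\theta^n(t)$ and the length $\ell(t)$. Integrating by parts in $h$, we obtain
\begin{equation}\label{eq:evol}
\ddt E_{\ell(t)}(\theta^n)+\frac{D[\theta^n]}{4\pi}
\leq5\iint\frac{\Phi(z^n)(\kappa+|\delta_h\uu^n|)}{\rho^6}+\iint\frac{|\Phi'(z^n)||\delta_hf^n|}{\rho^5}.
\end{equation}

Integrate over $[t_0,t_1]$ and let $n\to\infty$. By Lemma \ref{lem:exp} and \eqref{eq:moments}, for each
$t$ the functions $\Phi(z^n)$ and $\Phi'(z^n)$ converge in $L^2(\TT)$ to $\Phi(\delta_h\theta)$ and
$\Phi'(\delta_h\theta)$, uniformly in $h$. Their norms are bounded uniformly in $n$, $t$ and $h$. Also,
$\uu^n\to\uu$ in $L^2_tL^2$ and $f^n\to f$ in $L^2$, and the weights are integrable in $h$ because
$\ell>0$. So all terms converge, except for the dissipation, to which Fatou's lemma applies. Since
$5\Phi\leq G$, we arrive at
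$$
E_\ell(\theta(t_1))+\frac1{4\pi}\int_{t_0}^{t_1}D\,\dd t
\leq E_{\ell(t_0)}(\theta(t_0))+\int_{t_0}^{t_1}(\kappa Q+5N+F)\,\dd t<\infty,
$$
where $D,Q,N,F$ are now computed for $\phi=\theta(t)$ and the length $\ell(t)$.

By Lemmas \ref{lem:hardy} and \ref{lem:drift}, $\kappa Q+5N\leq c(\kappa+\lambda^{-1})D$ for a.e. $t$. We fix
the absolute constants $\kappa$ and $\lambda$ so that $c(\kappa+\lambda^{-1})\leq1/(8\pi)$. With Lemma
\ref{lem:force}, all multiples of $D$ are then absorbed by the left-hand side. Finally,
$\sup_h\|\Phi'(\delta_h\theta)\|_{L^2}$ is controlled by \eqref{eq:moments}, and
$$
\int_{t_0}^{t_1}\frac{\dd t}{(\ell(t)+|h|)^4}\leq\frac1{3\kappa(\ell+|h|)^3}.
$$
The theorem follows. \qed

\end{document}
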